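# Optimal quantum information diode based on an engineered spin network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum information diode transmits a quantum signal from one spin to another and suppresses the opposite process. In the existing magnonic proposal, the strength of this suppression is a free parameter. We determine the best rectification that a time-independent, magnon-conserving spin Hamiltonian can provide. Let the one-magnon spectrum have half-width $W$, and let the signal cross $d$ bonds in time $\tau$. The smallest attainable ratio of the backward and forward time-integrated out-of-time-ordered correlators is, to leading exponential order, $R=\exp[-\pi(W\tau-d^2/W\tau)]$. The same law governs the largest backward transfer probability over all times. We prove this limit for every network and attain it, with forward probability arbitrarily close to one, in a T-shaped Heisenberg network with Dzyaloshinskii–Moriya interaction. Reversing an electric field reverses the diode. We also give a closed-form diode whose forward probability is exactly one, and show that for $d\ll W\tau$ exact transfer lowers the optimal exponent from $\pi W\tau$ to $2W\tau$.

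## 1. Introduction

Diodes protect a source from the signals that return to it. Their quality is measured by how much they transmit forward and how little they transmit backward. The same two questions arise when the signal is a qubit, carried by a single magnon.

The quantum information diode (QID) was introduced by Shukla *et al.* [1]. They combined the Dzyaloshinskii–Moriya interaction (DMI) with the scattering on gate magnons used in the magnon transistor [2]. The performance was quantified by the ratio $R$ of two time-integrated out-of-time-ordered correlators (OTOCs). In their calculation the left and right wave vectors differ by a constant, so the two mode sums have equal modulus. Consequently $R=\zeta^4$, where $\zeta$ is a phenomenological suppression factor. Their interpolation $\zeta=e^{-D/5}$ gives $R\approx0.45$ at DMI strength $D=1$.

Several other routes to directional transport are known. Boundary-driven spin chains rectify stationary currents [3,4], and some closed chains have asymmetric butterfly velocities [5,6]. Complex hopping amplitudes bias and route quantum walks [7,8]. Finite Hermitian graphs can even support perfect transfer in only one direction, but the reverse probability then comes arbitrarily close to one at later times [9]. Reservoir engineering produces nonreciprocal couplings [10], including DMI-based ones [11–13]. It can cancel the backward coupling exactly in the Markov limit, where the reservoir bandwidth is treated as infinite. High-fidelity transfer through a unidirectional channel is obtained with time-dependent couplings [14], as recently proposed for chiral magnons [15]. Speed limits for spin chains [16] constrain the forward process alone. To our knowledge, the best isolation available at finite bandwidth has not been determined.

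In the present work we solve this problem to leading exponential order for static, magnon-conserving networks. The answer is $R\approx e^{-S}$, with

$$
S=\pi\left(c-\frac{d^2}{c}\right),\qquad c=W\tau . \tag{1}
$$

Here $W$ is half the magnon bandwidth, $\tau$ is the delivery time, $d$ is the number of bonds between source and drain, and $\hbar=1$. We show that no network does better and construct one that does as well. No suppression factor or master equation is used.

## 2. Results

### 2.1. Proposed set-up for QID

The device is shown in Fig. 1. A chain of $d$ bonds joins the source $A$ to the drain $B$. A semi-infinite zigzag chain with nearest- and next-nearest-neighbour couplings, which we call the tail, is attached to a bond in the middle. The DMI acts only on this bond and in the tail.

```
A                             B
0 --- 2 --- 4 --- 5 --- 3 --- 1
            |  /  |
            6 --- 7
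            |  /  |
            8 --- 9
            :     :
```

**Figure 1.** The T-shaped network for $d=5$. In this numbering, only sites whose labels differ by one or two are coupled.

A magnon created at $A$ is focused on $B$ at time $\tau$ and then escapes into the tail. A magnon created at $B$ also escapes into the tail, while the amplitudes of its paths to $A$ almost cancel at all times.

### 2.2. Model

We consider a finite or infinite network of spins $1/2$,

$$
\hat H=\frac12\sum_{n<m}\Big[J_{nm}\,\hat{\boldsymbol\sigma}_n\!\cdot\hat{\boldsymbol\sigma}_m+D_{nm}(\hat{\boldsymbol\sigma}_n\times\hat{\boldsymbol\sigma}_m)_z\Big]+\frac12\sum_n b_n\hat\sigma_n^z . \tag{2}
$$

As in Ref. [1], the DMI is induced by an electric field through the magnetoelectric effect [17], so that $D_{nm}=g_{nm}E$. We allow all constants to depend on position.

The Hamiltonian conserves the number of flipped spins. Let $|n\rangle$ be the state with spin $n$ up and all others down. With energies measured from the polarized state, $\hat H$ acts on these states exactly as the matrix

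$$
h_{nm}=h_{mn}^*=J_{nm}+iD_{nm}\quad(n<m),\qquad h_{nn}=b_n-\sum_{m\ne n}J_{nm}. \tag{3}
$$

Every Hermitian band matrix can be obtained in this way. We assume that the spectrum of $h$ lies in an interval of half-width $W$. A uniform field shifts this interval to $[-W,W]$ without changing any probability. The distance $d\ge1$ is the smallest number of bonds connecting $A$ and $B$.

The transfer amplitude and the forward and backward probabilities are

$$
f(t)=\langle B|e^{-iht}|A\rangle,\qquad p(t)=|f(t)|^2,\qquad q(t)=|\langle A|e^{-iht}|B\rangle|^2=|f(-t)|^2 . \tag{4}
$$

A qubit placed at $A$ reaches $B$ through an amplitude-damping channel of transmissivity $p(t)$, up to a known phase. The reverse channel has transmissivity $q(t)$. Reversing $E$ transposes $h$ and hence interchanges $p$ and $q$.

The function $f$ is entire and satisfies

$$
|f(z)|\le e^{W|\operatorname{Im}z|},\qquad f(z)=O(z^d)\quad(z\to0). \tag{5}
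$$

The second property holds because $\langle B|h^k|A\rangle=0$ for $k<d$.

### 2.3. Out-of-time-order correlator

Following Ref. [1], we define the forward OTOC in the one-magnon state of the source,

$$
C_+(t)=\tfrac12\langle A|\,[\hat\sigma_B^z(t),\hat\sigma_A^z]^\dagger[\hat\sigma_B^z(t),\hat\sigma_A^z]\,|A\rangle ,
$$

and obtain $C_-(t)$ by interchanging $A$ and $B$. In the one-magnon sector $\hat\sigma_n^z=2|n\rangle\langle n|-1$. The commutator therefore maps $|A\rangle$ to $4f(t)\,[e^{iht}|B\rangle-f(t)^*|A\rangle]$. Taking the norm gives

$$
C_+=8p(1-p),\qquad C_-=8q(1-q). \tag{6}
$$

The OTOC is small both when nothing arrives and when everything arrives. We therefore control the worst backward probability as well as the rectification coefficient of Ref. [1]:

$$
q_{\max}=\sup_{t\ge0}q(t),\qquad R=\frac{\int_0^\infty C_-\,dt}{\int_0^\infty C_+\,dt}. \tag{7}
$$

### 2.4. Rectification

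By Eq. (4), the forward and backward signals are the two halves of one analytic function. If $q$ vanished identically, so would $p$. An analyticity argument of this kind was used by Hegerfeldt for Fermi's two-atom problem [18]. Our first result gives its quantitative form for a diode.

**Theorem 1 (limit).** *Let $c=W\tau\ge d$ and $e^{-2c}\le a\le1$, and put $\Delta=3\pi c^{1/3}[\tfrac12\ln(1/a)]^{2/3}$. In every network the following hold.*

*(a) If $p(\tau)\ge a$, then $q_{\max}\ge e^{-S-\Delta}$.*

*(b) If $0<\int_0^\infty p\,dt<\infty$ and at least a fraction $a$ of this integral comes from $t\le\tau$, then $R\ge(1-q_{\max})\,e^{-S-\Delta}$.*

For example, $a=1/3$ gives $\Delta<7c^{1/3}$. Part (b) does not require a high forward probability. The proof, in Appendix A, uses only Eq. (5). It thus also covers a reservoir that is initially empty and conserves the excitation number, provided its bandwidth is included in $W$.

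The device of Fig. 1 reaches this limit.

**Theorem 2 (optimal diode).** *There is an absolute constant $K_0$ with the following property. Let $0<\theta\le1/2$ and $K_\theta=K_0\theta^{-1/2}$, and suppose that $S\ge K_\theta c^{2/3}$. Then there is a T-shaped network with distance $d$ and spectrum in $[-W,W]$ such that*

$$
p(\tau)\ge1-\theta,\qquad \max(q_{\max},R)\le\exp\!\big(-S+K_\theta c^{2/3}\big). \tag{8}
$$

*The integral $\int_0^\infty p\,dt$ is finite, and at least one third of it comes from $t\le\tau$. The tail can be chosen to become a uniform nearest-neighbour chain with $J=W/2$ after finitely many sites.*

The network is built by prescribing $f$ and recovering the couplings through orthogonalization (Appendix B). This is a two-port version of the inverse spectral methods used for state transfer [19,20].

For $f$ we take a regular Coulomb wave function multiplied by a smooth window (Appendix C). Time plays the role of the radial coordinate, and $d-1$ that of the angular momentum. The peak near the classical turning point is the arriving signal. Reversing time turns the repulsive Coulomb problem into the attractive one and multiplies the wave function by $e^{-\pi\eta}$, where $\eta$ is the Sommerfeld parameter. The backward probability is thus suppressed by the Gamow factor $e^{-2\pi\eta}\approx e^{-S}$.

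Consider now all networks with $q_{\max}\le1/2$ that meet the two arrival conditions of Theorem 2. Fix $\theta$, and let $c\to\infty$ with $d/c$ bounded away from one. Theorems 1 and 2 show that the optimum is

$$
\ln\frac1{R_{\rm opt}}=\pi W\tau\left(1-\frac{v^2}{W^2}\right)+O\big((W\tau)^{2/3}\big),\qquad v=\frac d\tau , \tag{9}
$$

and that the same formula holds for $q_{\max}$. Here $W$ is also the maximal group velocity of a uniform chain with the same band. Exponentially strong rectification is therefore possible at every signal velocity below this value. Taking $\theta=c^{-1/3}$ in Theorem 2 gives $p(\tau)\to1$ with the same leading exponent.

Requiring $p(\tau)=1$ exactly changes the answer.

**Theorem 3 (lossless diode).**

*(a) In every network, $p(\tau)=1$ implies $q_{\max}\ge e^{-2c}$.*

*(b) Let $d\ge2$ and $\gamma=c/d\ge2$. There is a T-shaped network with distance $d$, spectrum in $[-W,W]$ and transfer amplitude*

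$$
f(t)=\left[\frac{I_2\big(\tfrac Wd\sqrt{t(2\tau-t)}\big)}{I_2(\gamma)}\right]^d , \tag{10}
$$

*where $I_2$ is the modified Bessel function. It satisfies*

$$
p(\tau)=1,\qquad q_{\max}\le[2I_2(\gamma)]^{-2d},\qquad R\le21\,d\,[2I_2(\gamma)]^{-2d}. \tag{11}
$$

The proof is in Appendix D. It adapts the change of variable behind the Dolph–van der Maas antenna patterns [21,22]. Since $2d\ln[2I_2(\gamma)]=2c-O(d\ln\gamma)$ for large $\gamma$, the exponent $2c$ in part (a) is attained when $d\ll c$.

The bounds (11) are strong already for small devices. Take $d=10$, the separation used for the rectification curve of Ref. [1], and $W\tau=30$. Then $2I_2(3)>4.49$, and

$$
p(\tau)=1,\qquad q_{\max}<10^{-13},\qquad R<2\times10^{-11}.
$$

## 3. Discussions

We have found the optimal exponent of a static magnonic diode and a spin network that attains it. The ingredients are exchange, local fields and electrically induced DMI, and every coupling $|h_{nm}|$ is at most $W$. The polarity is set by the sign of the electric field.

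An infinite tail is needed for statements about all times. In a finite network $f$ is almost periodic, so $q_{\max}=\sup_{t\ge0}p(t)$ (compare Ref. [9]). A finite tail suffices for a finite observation time. Keeping only the first $N$ spins, with $N$ even, changes the amplitude by at most

$$
|f(t)-f_N(t)|\le4\left(\frac{eW|t|}{2N}\right)^N \tag{12}
$$

(Appendix B.3). In the example above, $N=1000$ spins reproduce both amplitudes to within $10^{-80}$ up to $t=20\tau$.

The results have three limitations. First, they concern one magnon on a polarized background. Driven devices and finite densities of gate magnons lie outside Theorem 1. Second, the couplings must be set individually, and a periodically grooved film is not claimed to provide them. An error $\delta h$ can change an amplitude by up to $\|\delta h\|\,|t|$, so the very small numbers above refer to the ideal Hamiltonian. Third, the corrections in Theorems 1 and 2 have different orders, $c^{1/3}$ and $c^{2/3}$. We have not determined the true subleading term.

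## Data Availability Statement

All results are analytical. The quoted numbers are evaluations of the displayed formulas.

## Appendix A. Derivation of the rectification limit

We use three standard facts [23]. If an entire function of exponential type at most $\sigma$ is bounded by $m$ on the real axis, then it is bounded by $me^{\sigma|\operatorname{Im}z|}$ everywhere (Phragmén–Lindelöf). Its derivative is bounded by $\sigma m$ on the real axis (Bernstein). If it is square integrable on that axis, its Fourier transform is supported in $[-\sigma,\sigma]$ (Paley–Wiener).

**Lemma A.** *Let $F$ be entire, with $|F(z)|\le e^{|\operatorname{Im}z|}$ and a zero of order at least $n\ge1$ at the origin. Let $|F|\le\varepsilon$ on the negative real axis. If $c\ge n$, $0\le\ell\le c$ and $|F(c)|\ge e^{-\ell}$, then*

$$
\ln\frac1\varepsilon\le\frac\pi2\left[c-\frac{n^2}c+3c^{1/3}\ell^{2/3}\right]. \tag{A.1}
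$$

*Proof.* By continuity we may assume $\ell>0$. Put

$$
\kappa=\frac nc,\quad s=\frac12\Big(\frac\ell c\Big)^{1/3},\quad x=2\arctan s,\quad \zeta_0=2\operatorname{arccot}\kappa,\quad r=\frac c{\cos x-\cos\zeta_0}.
$$

Then $\kappa\le1$, $s\le1/2$ and $0<x<\zeta_0<\pi$. In the strip $0\le\operatorname{Re}\zeta\le\pi$, define

$$
\Psi(\zeta)=\frac{F\big(r(\cos\zeta-\cos\zeta_0)\big)\,e^{-r\sin\zeta}}{\mathcal B(\zeta)^n},\qquad 
\mathcal B(\zeta)=\frac{\sin\frac{\zeta_0-\zeta}2}{\sin\frac{\zeta_0+\zeta}2}.
$$

The only zero of $\mathcal B$ in the strip is $\zeta_0$, and it is cancelled by the zero of $F$. Also, $|\mathcal B|=1$ on both boundary lines, and $|\mathcal B|\to1$ at infinity. The numerator of $\Psi$ has modulus at most one, because $|\operatorname{Im}\cos\zeta|\le\operatorname{Re}\sin\zeta$ in the strip. Thus $\Psi$ is analytic and bounded.

On $\operatorname{Re}\zeta=0$ we have $|\Psi|\le1$. On $\operatorname{Re}\zeta=\pi$ the argument of $F$ is negative, so $|\Psi|\le\varepsilon$. Hadamard's three-lines theorem gives $|\Psi(x)|\le\varepsilon^{x/\pi}$.

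At $\zeta=x$ the argument of $F$ equals $c$, and the half-angle formulas give

$$
r\sin x=\frac{cs(1+\kappa^2)}{1-\kappa^2s^2},\qquad \frac1{\mathcal B(x)}=\frac{1+\kappa s}{1-\kappa s}\ge e^{2\kappa s}.
$$

Therefore

$$
\frac x\pi\ln\frac1\varepsilon\le\ell+cs\left[\frac{1+\kappa^2}{1-\kappa^2s^2}-2\kappa^2\right]\le\ell+cs\left[1-\kappa^2+\frac83\kappa^2s^2\right].
$$

Using $\arctan s\ge s/(1+s^2/3)$ and $1+s^2/3\le13/12$, we obtain

$$
\frac2\pi\ln\frac1\varepsilon\le c(1-\kappa^2)+\frac{13}{12}\frac\ell s+\frac{26}9cs^2=c-\frac{n^2}c+\frac{26}9c^{1/3}\ell^{2/3}.\qquad\square
$$

For Theorem 1(a), apply the lemma to $F(z)=f(z/W)$, with $n=d$, $\varepsilon=q_{\max}^{1/2}$ and $\ell=\frac12\ln(1/a)$.

For Theorem 1(b), let $\Sigma_+=\int_0^\infty p\,dt$ and $\Sigma_-=\int_0^\infty q\,dt$. Equation (6) gives $R\ge(1-q_{\max})\Sigma_-/\Sigma_+$, so we may assume $\Sigma_-<\Sigma_+$. Set

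$$
F(z)=\frac1{\Sigma_+}\int_0^{z/2W}f(u)\,f(u^*)^*\,du .
$$

This function has exponential type at most one and is bounded by one on the real axis. Hence $|F(z)|\le e^{|\operatorname{Im}z|}$. It is bounded by $\Sigma_-/\Sigma_+$ on the negative axis, vanishes to order at least $2d$ at the origin, and satisfies $F(2c)\ge a$. Lemma A, with $(c,n,\ell)$ replaced by $(2c,2d,\ln(1/a))$, gives $\ln(\Sigma_+/\Sigma_-)\le S+\Delta$. This proves the theorem.

## Appendix B. Construction of the network

### B.1. Couplings from the transfer amplitude

**Lemma B.** *Let $\alpha,\beta$ be unit vectors in $L^2[-W,W]$. Suppose that*

$$
f(t)=\int_{-W}^We^{-i\omega t}\mu(\omega)\,d\omega,\qquad \mu=\beta^*\alpha, \tag{B.1}
$$

*has a zero of order exactly $d\ge1$ at $t=0$. Then $f$ is the transfer amplitude of a T-shaped network with distance $d$ and spectrum in $[-W,W]$.*

Every $\mu$ with $\int|\mu|\,d\omega=1$ can be factored in this way: take $\alpha=|\mu|^{1/2}$ and $\beta=\mu^*/|\mu|^{1/2}$, with $\beta=0$ where $\mu=0$.

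*Proof.* Apply Gram–Schmidt orthogonalization to

$$
\alpha,\ \beta,\ \omega\alpha,\ \omega\beta,\ \omega^2\alpha,\ \omega^2\beta,\ \dots, \tag{B.2}
$$

discarding any vector that depends linearly on its predecessors. Call the result $e_0,e_1,\dots$ and define

$$
h_{nm}=\int_{-W}^We_n^*\,\omega\,e_m\,d\omega . \tag{B.3}
$$

Equation (3) converts this matrix into the parameters of Eq. (2).

The closed span of the $e_n$ is invariant under multiplication by $\omega$. Thus $h$ represents that operator, and its spectrum lies in $[-W,W]$. Since $f(0)=0$, we have $e_0=\alpha$ and $e_1=\beta$. The amplitude from site $0$ to site $1$ is therefore $f$.

Multiplication by $\omega$ advances the list (B.2) by two places. Hence $\omega e_n\in\operatorname{span}(e_0,\dots,e_{n+2})$, and Hermiticity gives $h_{nm}=0$ for $|n-m|>2$.

The moments $\int\omega^k\mu\,d\omega$ vanish for $k<d$ and not for $k=d$. So, among the first $d+1$ members of (B.2), the multiples of $\alpha$ are orthogonal to the multiples of $\beta$. For indices up to $d$ it follows that

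$$
e_{2j}=P_j\alpha,\qquad e_{2k+1}=\tilde P_k\beta,
$$

where $P_j$ and $\tilde P_k$ are the orthonormal polynomials for the weights $|\alpha|^2$ and $|\beta|^2$. Their three-term recurrences give two nearest-neighbour arms with positive couplings.

The coupling between the arms is $\int\omega P_j\tilde P_k\mu\,d\omega$. It is nonzero exactly when $j+k+1=d$, that is, for the pair of sites $d-1$ and $d$. The sites $0,\dots,d$ thus form a path of $d$ bonds. Later sites couple to this path only at $d-1$ and $d$, which is the geometry of Fig. 1. $\square$

### B.2. Uniform termination

Suppose in addition that $\mu\in L^2$ and $\int|\mu|\,d\omega=1$. We show that an arbitrarily small change of $f$, both in the supremum norm and in $L^2(dt)$, makes the tail eventually uniform.

Let $\nu=(W^2-\omega^2)^{1/4}$. The factors $\alpha,\beta$ given after Lemma B belong to $L^4$, and polynomial multiples of $\nu$ are dense in $L^4$. Approximate the factors by $g_A\nu$ and $g_B\nu$, with polynomials $g_A,g_B$.

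Next, subtract from $g_B\nu$ its orthogonal projection on $\operatorname{span}\{\omega^jg_A\nu:j<d\}$. This restores the $d$ vanishing moments. The correction tends to zero with the approximation error, because the vectors $\omega^j\alpha$ have a nonsingular Gram matrix. The $d$th moment stays nonzero.

A further small change of $g_B$, preserving these $d$ linear conditions, makes $g_A$ and $g_B$ coprime. Indeed, evaluation at a root of $g_A$ is an unbounded functional on polynomials in $L^2(\nu^2d\omega)$. It is therefore not a combination of the $d$ bounded constraints, and it does not vanish on all polynomials satisfying them. A generic perturbation avoids all the roots. After normalization, the new $\mu$ is as close as desired to the old one in $L^1$ and $L^2$.

Let $n=\max(\deg g_A,\deg g_B)$. By coprimality, the first $2n$ members of (B.2) are independent. They span $\nu$ times all polynomials of degree below $2n$, and each later pair adds one degree. Up to phases, the remaining basis vectors are thus $\nu$ times the normalized Chebyshev polynomials of the second kind. Their recurrence is that of a uniform chain with hopping $W/2$.

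### B.3. Finite tail

Let $h_N$ be the restriction of $h$ to the first $N$ sites, with $N$ even. These sites span a space containing $\omega^j\alpha$ and $\omega^j\beta$ for $j<N/2$. Hence $\langle B|h_N^k|A\rangle=\langle B|h^k|A\rangle$ for $k<N$.

Both spectra lie in $[-W,W]$. On this interval, interpolation at $N$ Chebyshev nodes approximates $e^{-i\omega t}$ by a polynomial of degree below $N$, with error at most $2(W|t|/2)^N/N!$. Applying this to both matrices and using $N!\ge(N/e)^N$ gives Eq. (12).

## Appendix C. Calculation for the optimal diode

Below, $K$ denotes absolute constants that may change from line to line. Let $M=M_0\theta^{-1/2}$, where $M_0\ge1$ is a sufficiently large absolute constant, and take $K_\theta=30M$. Define

$$
\rho_0=c-2Mc^{2/3},\qquad \lambda=\rho_0^{1/3},\qquad \Lambda=d(d-1),\qquad 2\eta=\rho_0-\Lambda/\rho_0 .
$$

The hypothesis $S\ge30Mc^{2/3}$ implies $d<c$ and $c^{1/3}>9M$. Hence $\rho_0\ge c/2$ and $\lambda\ge5$. Moreover,

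$$
2\pi\eta\ge S-\pi(c-\rho_0)\Big(1+\frac{d^2}{c\rho_0}\Big)\ge S-19Mc^{2/3},
$$

so that $\eta\ge1$. Since $\ln d\le c^{2/3}$, the number $\varepsilon=d^2e^{-\pi\eta}$ satisfies

$$
\varepsilon^2\le\exp(-S+23Mc^{2/3})<1. \tag{C.1}
$$

### C.1. The Coulomb function

The regular Coulomb function of angular momentum $d-1$ is [24, §33.2]

$$
u_\eta(\rho)=\frac{2^{d-1}e^{-\pi\eta/2}|\Gamma(d+i\eta)|}{(2d-1)!}\,\rho^de^{-i\rho}\,{}_1F_1(d-i\eta;2d;2i\rho). \tag{C.2}
$$

It is real on the real axis and solves

$$
u_\eta''+Q_\eta u_\eta=0,\qquad Q_\eta=1-\frac{2\eta}\rho-\frac\Lambda{\rho^2}.
$$

For either sign of $\eta$, it is normalized so that $u_\eta^2+u_\eta'^2\to1$ as $\rho\to+\infty$ [24, §§33.10–33.11].

Euler's integral for ${}_1F_1$ shows that $u_\eta$ is a constant multiple of

$$
\rho^d\int_{-1}^1e^{i\rho\xi}(1+\xi)^{d-1-i\eta}(1-\xi)^{d-1+i\eta}\,d\xi .
$$

It is therefore entire and of exponential type at most one. (The phase factor in this integral also appears in the generalized eigenfunctions of the finite Hilbert transform [25].) Kummer's transformation in Eq. (C.2) gives

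$$
u_\eta(-\rho)=(-1)^de^{-\pi\eta}u_{-\eta}(\rho). \tag{C.3}
$$

We estimate both functions by Sonin's method [26]. For a solution of $u''+Qu=0$, the quantity $Y=u^2+u'^2/Q$ obeys

$$
Y'=-Q'u'^2/Q^2,\qquad (QY)'=Q'u^2 . \tag{C.4}
$$

*Positive axis.* Write $u=u_\eta$ and $Q=Q_\eta=(\rho-\rho_0)(\rho+\rho_1)/\rho^2$, where $0\le\rho_1=\Lambda/\rho_0<\rho_0$. The function $Q$ is increasing. It is negative on $(0,\rho_0)$, so $u$ and $u'$ are positive on $(0,\rho_0]$.

For $\rho\ge\rho_0+\lambda$ we have $Q\ge k^2$, with $k=1/(\sqrt2\lambda)$. While $u'>0$ in this region, the Riccati equation for $u'/u$ shows that $\arctan(u'/ku)$ decreases at a rate of at least $k$. Since $3\lambda k>\pi/2$, the first positive zero $\rho_*$ of $u'$ satisfies

$$
\rho_0<\rho_*\le\rho_0+4\lambda .
$$

By Eq. (C.4), $Y$ decreases to one on $[\rho_*,\infty)$. Hence $u(\rho_*)\ge1$, and $\rho_*$ is the global maximum of $|u|$ on the positive axis.

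*Negative axis.* Write $\tilde u=u_{-\eta}$ and $\tilde Q=Q_{-\eta}$, and let $\rho_m=\Lambda/\eta$. For $\rho>\rho_m$, the function $\tilde Q$ decreases to one. Then $Y$ increases to one, and $|\tilde u|\le1$. This covers the whole positive axis when $d=1$.

For $d\ge2$, the function $\tilde Q$ increases on $(0,\rho_m]$. By Eq. (C.4), on this interval

$$
\tilde u'^2+\tilde Q\tilde u^2\le\tilde Q(\rho_m)=1+\eta^2/\Lambda .
$$

This bounds $\tilde u'^2$ wherever $\tilde Q\ge0$. On the initial interval where $\tilde Q<0$, the derivative $\tilde u'$ is positive and increasing, so the same bound holds there. Integration gives $|\tilde u|\le(\Lambda^2/\eta^2+\Lambda)^{1/2}\le d^2$.

Put $U=u/u(\rho_*)$. With Eq. (C.3), we have shown that

$$
|U|\le1\ \text{ on }\mathbb R,\qquad |U|\le\varepsilon\ \text{ on }(-\infty,0]. \tag{C.5}
$$

*Flatness of the peak.* Let $y=\rho-\rho_*$. For $|y|\le\rho_0/2$ we have $|U''|\le|Q|\le6(4\lambda+|y|)/\lambda^3$. Since $U'(\rho_*)=0$, integration gives

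$$
|U'|\le\frac{24|y|}{\lambda^2}+\frac{3y^2}{\lambda^3},\qquad |U-1|\le\frac{12y^2}{\lambda^2}+\frac{|y|^3}{\lambda^3}. \tag{C.6}
$$

For $|y|>\rho_0/2$, the first inequality follows from Bernstein's bound $|U'|\le1$. Both inequalities therefore hold for all real $y$.

### C.2. The window

Lemma B requires a spectral density of unit $L^1$ norm, so $U$ must be modified. Let

$$
\chi(x)=\left[\frac{\sin(x/4)}{x/4}\right]^4 .
$$

This is the Fourier transform of a probability density on $[-1,1]$, and $|\chi|+|\chi'|\le K(1+|x|)^{-4}$. Choose $\delta$ with $M/2\le\delta\lambda\le M$ and $\chi(\delta\rho_*)\ne0$. Define

$$
\Phi(\rho)=U(\rho)\chi(x)=\chi(x)+G(x),\qquad x=\delta(\rho-\rho_*).
$$

Equation (C.6) gives

$$
|G(x)|+|G'(x)|\le\frac{KM^{-2}}{1+|x|}. \tag{C.7}
$$

Let $Z$ be the $L^1$ norm of the spectral density of $\Phi$. This norm is unchanged by affine changes of the variable. By the Cauchy–Schwarz inequality and Plancherel's theorem, the corresponding norm of $G$ is at most $K(\|G\|_2+\|G'\|_2)$. Since $\Phi(\rho_*)=1$,

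$$
1\le Z\le1+KM^{-2}. \tag{C.8}
$$

We now set

$$
f(t)=Z^{-1}\,\Phi(\rho_*t/\tau). \tag{C.9}
$$

This function is square integrable and has exponential type at most $(1+\delta)\rho_*/\tau$. Using $\lambda\ge5$,

$$
(1+\delta)\rho_*\le\rho_0+M\lambda^2+4\lambda+4M\le\rho_0+2M\lambda^2\le c .
$$

By the Paley–Wiener theorem, $f$ has the form (B.1), with $\mu\in L^2$ and $\int|\mu|\,d\omega=1$. Its zero at the origin has order exactly $d$. Lemma B therefore realizes it in a T-shaped network.

### C.3. Performance

Equation (C.8) gives $p(\tau)=Z^{-2}>1-\theta$ when $M_0$ is large. Equation (C.5) gives $|f|\le\varepsilon\chi(x)$ for $t\le0$, and hence $q_{\max}\le\varepsilon^2$.

Time is an affine function of $x$, so ratios of time integrals can be computed in the variable $x$. The backward OTOC integral is at most $8\varepsilon^2\int\chi^2dx\le32\pi\varepsilon^2$.

On $2\le x\le3$ we have $0.68<\chi<0.85$. For large $M_0$, Eqs. (C.7) and (C.8) give $0.65<|f|<0.9$ on this interval, and so $C_+>1$ there. Consequently

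$$
R\le32\pi\varepsilon^2\le\exp(-S+24Mc^{2/3}).
$$

The times $0\le t\le\tau$ correspond to $-\delta\rho_*\le x\le0$, where $\delta\rho_*\ge M\lambda^2/2$. Also, $f$ differs from the even function $\chi$ by at most $KM^{-2}$ in $L^2(dx)$. The fraction of $\int_0^\infty p\,dt$ collected before $\tau$ thus tends to $1/2$ as $M\to\infty$, uniformly in $c$ and $d$. It exceeds $1/3$ for large $M_0$.

All the inequalities of Theorem 2 hold strictly. The quantities involved are continuous under changes of $f$ that are small in the supremum and $L^2$ norms. The inequalities therefore survive the uniform termination of Appendix B.2, which completes the proof.

## Appendix D. Calculation for the lossless diode

*Part (a).* If $p(\tau)=1$, then $|B\rangle$ equals $e^{-ih\tau}|A\rangle$ up to a phase. Hence $|f(t)|=|\langle A|e^{-ih(t-\tau)}|A\rangle|$.

The even entire function $\psi(s)=\langle A|\cos(hs)|A\rangle$ is then bounded by $q_{\max}^{1/2}$ for real $|s|\ge\tau$. So $\psi(\sqrt{z^2+\tau^2})$ is entire, has exponential type at most $W$, and is bounded by $q_{\max}^{1/2}$ on the real axis. At $z=i\tau$ it equals one. The Phragmén–Lindelöf bound gives $1\le q_{\max}^{1/2}e^{W\tau}$.

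*Part (b).* We start from the standard representation

$$
I_0\big(\sqrt{\gamma^2-\rho^2}\big)=\frac1\pi\int_0^\pi e^{-i\rho\cos\phi}\cosh(\gamma\sin\phi)\,d\phi .
$$

Apply the operator $1-(2/\gamma)\partial_\gamma$ and use $I_0(z)-2I_1(z)/z=I_2(z)$. This gives

$$
I_2\big(\sqrt{\gamma^2-\rho^2}\big)=\frac1\pi\int_0^\pi e^{-i\rho\cos\phi}\Big[\cosh(\gamma\sin\phi)-\frac2\gamma\sin\phi\,\sinh(\gamma\sin\phi)\Big]d\phi .
$$

The bracket is positive for $\gamma\ge2$. After division by $I_2(\gamma)$, the left side is therefore the Fourier transform of a probability density on $[-1,1]$.

Put $\rho=W(t-\tau)/d$ and take the $d$th power. This yields Eq. (10), with $\mu(\omega)$ equal to $e^{i\omega\tau}$ times a probability density on $[-W,W]$. The zero at $t=0$ has order exactly $d$, so Lemma B applies. Clearly $f(\tau)=1$.

For the backward process,

$$
q(t)=\left[\frac{J_2(x)}{I_2(\gamma)}\right]^{2d},\qquad x=\frac Wd\sqrt{t^2+2\tau t},\qquad \frac{dx}{dt}\ge\frac Wd ,
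$$

where $J_2$ is the Bessel function. Its maximum modulus is $0.4865\ldots<1/2$, which proves the bound on $q_{\max}$.

For $x>2$ one also has $J_2(x)^2\le2/(\pi\sqrt{x^2-4})$ [27, §13.74]. Together these give $J_2(x)^2\le\frac14\min(1,4/x)$. For $d\ge2$ it follows that

$$
\int_0^\infty q\,dt\le\frac{8d}W\,[2I_2(\gamma)]^{-2d}.
$$

The forward probability passes from $0$ to $1$ and back to $0$ on $[0,2\tau]$. The Mandelstam–Tamm inequality $|\dot p|\le2W\sqrt{p(1-p)}$ then gives

$$
\int_0^\infty p(1-p)\,dt\ge\frac1W\int_0^1\sqrt{p(1-p)}\,dp=\frac\pi{8W}.
$$

Dividing the last two bounds and using $64/\pi<21$ proves Eq. (11).
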